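# THREE-LOOP CROSSOVER SCALING FUNCTIONS OF THE $O(N)$ MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wilson functions $\gamma_\lambda$, $\gamma_\varphi$ and $\gamma_{\varphi^2}$ of Environmentally Friendly Renormalization are calculated to three loops for the three-dimensional $O(N)$ model. The result holds for every $N$ and throughout the crossover from the Wilson–Fisher fixed point to the coexistence curve. Through two loops the functions are elementary, and $\gamma_\varphi$ contains a one-loop term absent from earlier calculations. The three-loop terms reduce to logarithms, dilogarithms and one-dimensional integrals of elementary functions. Using the low-field expansion of the Goldstone effective theory, we also find the limit of the Wilson functions at the coexistence curve, and its first correction, to all loop orders.

PACS numbers: 64.60.ae, 64.60.De, 64.60.F-

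## 1. Introduction

The critical equation of state of the $O(N)$ model (reviewed in Ref. [1]) must join two kinds of singular behavior. Near the critical isochore it is governed by the Wilson–Fisher fixed point. Near the coexistence curve, for $N>1$, it is governed by the Goldstone modes [2,3].

Environmentally Friendly Renormalization (EFR) [4] treats both regimes at once by imposing normalization conditions at nonzero magnetization. The equation of state is then determined by three Wilson functions, which depend on a running coupling and a crossover variable $z$. O'Connor, Santiago and Stephens worked to one loop [5,6]. With Zamora they went on to two loops [7], leaving part of the result as double Feynman-parameter integrals. The obstacle to going further is that every diagram is a function of two masses.

Related calculations exist outside EFR. Rajantie [8] evaluated the scalar three-loop vacuum integrals in three dimensions. Burnett, Strösser and Dohm [9] used a twisted order parameter to obtain the two-loop stiffness on the coexistence curve. Strösser, Larin and Dohm [10] found the three-loop free energy at zero magnetization and as an expansion about the coexistence curve. Higher orders are known at zero magnetization [11] and for the Ising free energy [12], where only one mass occurs. The crossover functions need both the free energy and the momentum dependence of the transverse vertex at an arbitrary mass ratio. To our knowledge they have not been calculated beyond Ref. [7].

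Here we obtain them to three loops. We also recalculate the lower orders, because the transverse self-energy contains a momentum-dependent one-loop graph that was not included in Refs. [6,7]. Section 2 fixes the scheme. Section 3 derives the vertex functions, the renormalization constants and the main result, Eq. (30). Section 4 treats the two ends of the crossover and the equation of state, and Section 5 concludes. The integrals are evaluated in the Appendix.

## 2. Renormalization Group Representation

We take

$$
\mathcal H=\int d^3x\left[\tfrac12(\nabla\varphi^a)^2+\tfrac12 r\,\varphi^a\varphi^a+\frac{\lambda_B}{4!}(\varphi^a\varphi^a)^2\right],\tag{1}
$$

with $t=r-r_c$ and bare magnetization $\bar\varphi$. We abbreviate

$$
n=N-1,\quad u=\frac{\lambda_B}{3},\quad g=\frac{u}{4\pi},\quad \Delta=u\bar\varphi^2,\quad m^2=r+\frac\Delta2,\quad M^2=r+\frac{3\Delta}2 .\tag{2}
$$

The bare transverse vertex functions at zero momentum are written

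$$
a=\Gamma_t^{(2)},\qquad b=\Gamma_t^{(4)}/\lambda_B,\qquad c=\Gamma_t^{(2,1)},\qquad Z=\partial_{p^2}\Gamma_t^{(2)} .\tag{3}
$$

The Ward identities read $H=a\bar\varphi$ and $\Gamma_\ell^{(2)}=a+\Delta b$. The normalization conditions of Refs. [5–7] are equivalent to

$$
Z_\varphi=\frac1Z,\qquad Z_\lambda=\frac b{Z^2},\qquad Z_{\varphi^2}=\frac Zc,\qquad \kappa^2=m_t^2=\frac aZ,\qquad m_\varphi^2=\frac{\Delta b}{Z},\tag{4}
$$

with $\lambda=Z_\lambda\lambda_B$. The Wilson functions are

$$
\gamma_\lambda=\frac{d\ln Z_\lambda}{d\ln\kappa},\qquad \gamma_\varphi=\frac{d\ln Z_\varphi}{d\ln\kappa},\qquad \gamma_{\varphi^2}=-\frac{d\ln Z_{\varphi^2}}{d\ln\kappa}.\tag{5}
$$

We differentiate at fixed $\lambda_B$ and $\bar\varphi$, as required by the construction of the equation of state in Ref. [6]. Section 3.4 also covers derivatives at fixed $m_\varphi$, which are used in the explicit formulas of Ref. [7]. Our variables are

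$$
z=\frac{m_t}{m_\varphi},\qquad w=\frac{z}{\sqrt{1+z^2}},\qquad v=\frac{\bar\lambda}{48\pi}=\frac{\lambda}{48\pi\kappa},\qquad v_B=\frac g{4\kappa}=\frac v{Z_\lambda}.\tag{6}
$$

## 3. Perturbative Series

### 3.1. The bare vertex functions

All four functions in (3) follow from vacuum graphs in the helical background $\bar\varphi\,(\cos k\!\cdot\! x,\ \sin k\!\cdot\! x,\ 0,\dots)$, a device familiar from the helicity modulus [9,13]. The modulus of this field is constant, so the only two-derivative term of the effective action that contributes is $\frac12Z(\nabla\varphi^a)^2$. Hence

$$
\frac{u\,\Gamma}{\rm Vol}=V+\tfrac12k^2\rho+O(k^4),\qquad V=\frac{r\Delta}2+\frac{\Delta^2}8+\sum_{j\ge1}g^jV_j,\qquad \rho=\Delta+\sum_{j\ge1}g^j\rho_j,\tag{7}
$$

where $j$ counts loops. With $\mathcal D=\partial_{m^2}+3\partial_{M^2}$ and $\partial_r=\partial_{m^2}+\partial_{M^2}$,

$$
a=\mathcal DV,\qquad b=\mathcal D^2V,\qquad c=\partial_r\mathcal DV,\qquad Z=\rho/\Delta .\tag{8}
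$$

One factor $1/4\pi$ per loop has been absorbed in $g$. Accordingly $\int_p=\int d^3p/2\pi^2$ and $\int_x=\int d^3x/4\pi$, and a line $1/(p^2+m^2)$ equals $e^{-m|x|}/|x|$ in position space. Products under $\int_p$ are taken in momentum space, and those under $\int_x$ in position space.

Use the frame that rotates with the background. Call the longitudinal component $\ell$, the transverse component in the plane of rotation $1$, and the other $n-1$ components $\alpha$. Put

$$
L=\frac1{p^2+M^2},\qquad T=\frac1{p^2+m^2},\qquad F=LT,\qquad P=\tfrac43p^2 .
$$

The $\alpha$ components propagate with $T$. In the $(\ell,1)$ block the propagator $G$ is

$$
\begin{pmatrix}p^2+k^2+M^2&-2ik\cdot p\\ 2ik\cdot p&p^2+k^2+m^2\end{pmatrix}^{-1}\longrightarrow\begin{pmatrix}L_k&A\\-A&T_k\end{pmatrix},\tag{9}
$$

where $L_k=L+k^2\dot L$, $T_k=T+k^2\dot T$ and

$$
\dot L=-L^2+PL^2T,\qquad \dot T=-T^2+PLT^2,\qquad A=2ik\cdot p\,F .\tag{10}
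$$

We have expanded to second order and averaged quadratic terms over the direction of $k$, as rotational invariance allows. In position space the same average gives $A^2\to k^2Q$, with $Q=\frac43(\nabla F)^2$.

The quartic vertex is $u(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. The cubic vertex is $u\bar\varphi\,\tau_{abc}$, with $\tau_{\ell\ell\ell}=3$ and $\tau_{\ell11}=\tau_{\ell\alpha\alpha}=1$. We need the symmetric matrices $U^e_{ab}(x)=\tau_{ecd}G_{ca}(x)G_{db}(x)$, whose nonzero entries are

$$
\begin{aligned}
&U^\ell_{\ell\ell}=3L_k^2+A^2,&&U^\ell_{11}=T_k^2+3A^2,&&U^\ell_{\ell1}=A(3L-T),\\
&U^1_{\ell\ell}=-2AL,&&U^1_{11}=2AT,&&U^1_{\ell1}=L_kT_k-A^2,\\
&U^\ell_{\alpha\alpha}=T^2,&&U^\alpha_{\ell\alpha}=L_kT,&&U^\alpha_{1\alpha}=AT .
\end{aligned}\tag{11}
$$

Only $r$ needs an ultraviolet subtraction. We subtract the massless tadpole, so that $L=-M$ and $T=-m$ at $x=0$. In two-vertex graphs we keep the vertices at least a distance $e^{-\gamma_E}/\mu$ apart, which respects the $O(N)$ symmetry.

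The one-loop determinant gives

$$
V_1=-\tfrac13(M^3+nm^3),\qquad \rho_1=\frac{(M-m)^2}{3(M+m)} .\tag{12}
$$

The values of $\dot L$ and $\dot T$ at $x=0$ are $\partial_{M^2}\rho_1$ and $\partial_{m^2}\rho_1$:

$$
\dot L_0=\frac{(M-m)(M+3m)}{6M(M+m)^2},\qquad \dot T_0=-\frac{(M-m)(3M+m)}{6m(M+m)^2}.\tag{13}
$$

The two-loop graphs are

$$
\tfrac18\big[(\mathrm{tr}\,G)^2+2\,\mathrm{tr}\,G^2\big]_{x=0}-\frac\Delta4\int_x\Big\{3L_k^3+L_kT_k^2+(n-1)L_kT^2+2A^2(3L-T)\Big\}.
$$

Therefore

$$
V_2=\tfrac18\big[3M^2+2nMm+n(n+2)m^2\big]+\frac\Delta4\Big[3\ln\frac{3M}\mu+n\ln\frac{M+2m}\mu\Big],\tag{14}
$$

$$
\rho_2=-\tfrac12(3M+nm)\dot L_0-\tfrac12\big(M+(n+2)m\big)\dot T_0-\frac{\Delta}{2M^2}\,I(m/M),\tag{15}
$$

where $I=M^2\int_x\{(9L^2+nT^2)\dot L+2LT\dot T+2Q(3L-T)\}$. Equations (A1)–(A3) give

$$
\begin{aligned}
I(w)={}&\frac{1+3w^2}{2(1-w^2)}\Big[1+\frac n{3(1+2w)}\Big]-\frac{3+w^2}{3w(1-w^2)(1+2w)}-\frac8{3(1+w)^2}\\
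&+\frac4{3(1-w^2)^2}\Big[3(1-3w^2)\ln\frac3{2+w}+(3-5w^2)\ln\frac{2+w}{1+2w}-(n-1)w^2\ln\frac{1+2w}{3w}\Big].
\end{aligned}\tag{16}
$$

The poles at $w=1$ cancel, and $I(1)=-(N+2)/54$.

### 3.2. The three-loop graphs

Let $[CD]$ denote the Fourier transform of the position-space product of two lines. For $C=L,T$, with mass $m_C$, define $h_C$ by $[AC]=2ik\cdot p\,h_C$. The identity $2p\cdot q=p^2+q^2-(p-q)^2$ gives

$$
h_C=\frac1{2p^2}\Big\{(p^2+m_C^2)[FC]+[\tilde FC]-\frac1{M+m}\Big\},\qquad Q(p)=\tfrac43[F\tilde F]-\tfrac23p^2[FF],\tag{17}
$$

where $\tilde F=p^2F$. We also set

$$
\begin{aligned}
&X=9[LL]+n[TT],&&Y=3[LL]+(n+2)[TT],&&W=3[LL]X+n[TT]Y,\\
&S_1=6[L\dot L]+Q,&&S_2=2[T\dot T]+3Q,&&S_3=n[\dot LT]+[L\dot T]-Q,
\end{aligned}\tag{18}
$$

and $h=3h_L-h_T$. By the Appendix, all of these are elementary functions of $p$.

The six one-particle irreducible three-loop topologies fall into four groups. The quantities $V_3$ and $\rho_3$ are the sums of the four contributions below.

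**(i) Two quartic vertices joined by four lines.** This graph is

$$
-\tfrac1{16}\int_x\Big\{\big(\mathrm{tr}\,GG^{\mathsf T}\big)^2+2\,\mathrm{tr}\big(GG^{\mathsf T}GG^{\mathsf T}\big)\Big\}.
$$

Inserting (9), we find

$$
\begin{aligned}
V^{\rm(i)}&=-\tfrac1{16}\int_x\big\{3L^4+2nL^2T^2+n(n+2)T^4\big\},\\
\rho^{\rm(i)}&=-\tfrac12\int_x\Big\{L\dot L(3L^2+nT^2)+T\dot T\big(L^2+(n+2)T^2\big)+Q\big(3L^2-2LT+(n+2)T^2\big)\Big\}.
\end{aligned}\tag{19}
$$

**(ii) A quartic vertex joined to each of two cubic vertices by two lines.** This graph is

$$
\frac\Delta8\int_pG_{ef}(p)\Big\{\mathrm{tr}\,U^e(-p)\,\mathrm{tr}\,U^f(p)+2\,\mathrm{tr}\big(U^e(-p)U^f(p)\big)\Big\}.
$$

Using (11) and $(2ik\cdot p)^2\to-k^2P$, we obtain

$$
\begin{aligned}
V^{\rm(ii)}={}&\frac\Delta8\int_p\big\{LW+4nT[LT]^2\big\},\\
\rho^{\rm(ii)}={}&\frac\Delta4\int_p\big\{\dot LW+4\dot T[LT]^2+2L(XS_1+YS_2)+8T[LT]S_3\big\}\\
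&+\Delta\int_pP\Big\{Lh^2+T\big(3h_L^2-2h_Lh_T+(n+2)h_T^2\big)+F\big(Xh_L-Yh_T+2[LT]h\big)\Big\}.
\end{aligned}\tag{20}
$$

**(iii) A ring with two one-loop self-energy insertions.** These three topologies sum to $-\frac14\int_p\mathrm{tr}(G\Pi G\Pi)$, with

$$
\Pi_{ef}=\tfrac12\big[\delta_{ef}\,\mathrm{tr}\,G+G_{ef}+G_{fe}\big]_{x=0}-\tfrac12\Delta\,U^e_{ab}(p)\,\tau_{abf}.
$$

The off-diagonal entries are $\Pi_{\ell1}=-\Pi_{1\ell}=-2ik\cdot p\,\Delta h$. The diagonal entries at $k=0$ and their $k^2$ coefficients are

$$
\begin{aligned}
\Pi_L&=-\tfrac12(3M+nm+\Delta X),&\dot\Pi_L&=\tfrac12(3\dot L_0+\dot T_0)-\tfrac12\Delta(3S_1+S_2),\\
\Pi_T&=-\tfrac12\big(M+(n+2)m\big)-\Delta[LT],\quad&\dot\Pi_T&=\tfrac12\big(n\dot L_0+(n+2)\dot T_0\big)-\Delta S_3 .
\end{aligned}\tag{21}
$$

Here $\dot\Pi_T$ is summed over all $n$ transverse components. Multiplying out the matrices gives

$$
\begin{aligned}
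V^{\rm(iii)}={}&-\tfrac14\int_p\big\{L^2\Pi_L^2+nT^2\Pi_T^2\big\},\\
\rho^{\rm(iii)}={}&-\int_p\big\{L\Pi_L(\dot L\Pi_L+L\dot\Pi_L)+T\Pi_T(\dot T\Pi_T+T\dot\Pi_T)\big\}\\
&-\int_pPF\big\{\Delta^2h^2-2\Delta h(L\Pi_L+T\Pi_T)+F\Pi_L\Pi_T\big\}.
\end{aligned}\tag{22}
$$

**(iv) The tetrahedron.** This graph is $-\Delta^2/24$ times the sum over components on a tetrahedron with labeled vertices. Define

$$
K(C_1C_2C_3|D_1D_2D_3)=\int_{q_1,q_2,q_3}C_1(q_1)C_2(q_2)C_3(q_3)\,D_1(q_2-q_3)D_2(q_3-q_1)D_3(q_1-q_2).\tag{23}
$$

At $k=0$ the transverse lines form closed loops. There may be no loop (weight $81$), one of four triangles (weight $3n$ each), or one of three quadrilaterals (weight $n$ each). One class of $k^2$ terms comes from replacing a single $L$ by $\dot L$, or a single $T$ by $\dot T$. The latter replacement removes the factor $n$.

The other $k^2$ terms contain two $A$ lines. Orient each from its $1$ end (tail) to its $\ell$ end (head). If their momenta are $p$ and $p'$, the pair contributes $-\frac43k^2\,p\cdot p'\,F(p)F(p')$. For adjacent and opposite pairs we use the following notation:

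- $K_a(C_3|D_1D_2D_3)$ is (23) with $C_1=C_2=F$ and the numerator $2q_1\cdot q_2$.
- $K_o(C_2C_3|D_2D_3)$ is (23) with $C_1=D_1=F$ and the numerator $2q_1\cdot(q_3-q_2)$.

Every vertex has zero or two legs of component $1$. The two tails therefore coincide or are joined by a path of $T$ lines. Table 1 lists all cases.

*Table 1. Tetrahedra with two $A$ lines. Each integral is multiplied by $\frac23k^2$.*

| Vertices on the path | The $A$ lines | Labelings | Weight | Integral |
|---|---|---|---|---|
| 1 | common tail | 12 | 27 | $K_a(L\vert LLL)$ |
| 1, with a separate $T$ triangle | common tail | 12 | $n$ | $K_a(T\vert TTL)$ |
| 2 | common head | 12 | 9 | $K_a(T\vert LLL)$ |
| 2 | opposite | 12 | 9 | $K_o(LT\vert LL)$ |
| 3 | common head | 12 | 3 | $K_a(L\vert TTL)$ |
| 3 | head to tail | 24 | 3 | $-K_a(L\vert LTT)$ |
| 4 | opposite | 12 | 1 | $K_o(TL\vert TT)$ |
| 4 | head to tail | 24 | 1 | $-K_a(T\vert LTT)$ |

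Adding the two classes, we find

$$
\begin{aligned}
V^{\rm(iv)}={}&-\frac{\Delta^2}8\big\{27K(LLL|LLL)+4nK(TTT|LLL)+nK(LTT|LTT)\big\},\\
\rho^{\rm(iv)}={}&-\frac{\Delta^2}2\big\{81K(\dot LLL|LLL)+6nK(TTT|\dot LLL)+nK(\dot LTT|LTT)\\
&\qquad\quad+6K(\dot TTT|LLL)+2K(L\dot TT|LTT)\big\}\\
&-\frac{2\Delta^2}3\big\{27K_a(L|LLL)+nK_a(T|TTL)+9K_a(T|LLL)+9K_o(LT|LL)\\
&\qquad\quad+3K_a(L|TTL)-6K_a(L|LTT)+K_o(TL|TT)-2K_a(T|LTT)\big\}.
\end{aligned}\tag{24}
$$

The enumeration can be checked by giving all lines the same mass while keeping $\Delta$ in the vertices. In the fixed frame, $k$ then enters only through the direction of the background at each vertex. The $k^2$ term of the component sum must be $-(81+15n)$ times the scalar tetrahedron weighted with $(k\cdot x_{12})^2$, where $x_{12}$ joins two vertices. The dotted lines supply $-(267+21n)$ and Table 1 supplies $186+6n$, as required.

Only group (i) depends on $\mu$. From (19) and (A2),

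$$
\mu\partial_\mu(V_3,\rho_3)=-\tfrac12(N+2)\,\partial_r(V_1,\rho_1).
$$

Together with (14), this confirms that a change of $\mu$ is just a shift of $r$.

### 3.3. Renormalization constants

We now trade the bare masses $\xi=(m^2,M^2)$ for the physical ones. By (4),

$$
(m_t^2,\ m_t^2+m_\varphi^2)=\xi+\epsilon(\xi),\qquad \epsilon=\Big(\frac aZ-m^2,\ \frac{a+\Delta b}Z-M^2\Big)=O(g).
$$

Let $f$ be any of $\ln Z$, $\ln b$, $\ln c$. Since $f=O(g)$, two iterations of the inverse map suffice:

$$
f\ \longrightarrow\ f-\epsilon^i\partial_if+\epsilon^i(\partial_i\epsilon^j)\partial_jf+\tfrac12\epsilon^i\epsilon^j\partial_i\partial_jf+O(g^4).\tag{25}
$$

The right side is evaluated at $m=\kappa$, $M=\kappa/w$. Eliminating $r$ also eliminates $\mu$, so dimensional analysis gives

$$
(\ln Z_\lambda,\ \ln Z_\varphi,\ -\ln Z_{\varphi^2})=\Big(\ln\frac b{Z^2},\ -\ln Z,\ \ln\frac cZ\Big)=\sum_{j\ge1}v_B^j\,\big(C_j^\lambda,\ C_j^\varphi,\ C_j^{\varphi^2}\big)(w).\tag{26}
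$$

Equations (8) and (12)–(25) determine the $C_j^i$ for $j\le3$.

Through two loops the result is short. The one-loop coefficients are

$$
a_1=-\frac{3M+nm}2,\quad b_1=-\frac9{4M}-\frac n{4m},\quad c_1=-\frac3{4M}-\frac n{4m},\quad Z_1=\frac{M-m}{3(M+m)^2}.
$$

The $g^2$ term of (25) is $f_2-a_1\partial_rf_1-\Delta b_1\partial_{M^2}f_1-\frac12Z_1f_1$. Inserting (14) and (15) yields, up to $O(v_B^3)$,

$$
\begin{aligned}
\ln Z={}&\zeta v_B+v_B^2\Big\{\frac{2w(1-w)(3w-1)(n+9w)}{3(1+w)^2}-\frac{8w(1-w)(3+w)}{3(1+w)^3}-8w^2I(w)-\zeta^2\Big\},\\
\ln b={}&-(n+9w)v_B+\frac{v_B^2}2\Big\{(n+9w)(n+9w+\zeta)+9w^2(1+3w^2)+\frac{nw(13+32w+15w^2)}{(1+2w)^2}\Big\},\\
\ln c={}&-(n+3w)v_B+\frac{v_B^2}2\Big\{(n+3w)(n+15w+\zeta)-3w^2(7-3w^2)+\frac{nw(7-8w-35w^2)}{(1+2w)^2}\Big\},
\end{aligned}\tag{27}
$$

where

$$
\zeta=\frac{4w(1-w)}{3(1+w)^2}.\tag{28}
$$

### 3.4. The Wilson functions

Let $\vartheta=z\,d/dz=w(1-w^2)\,d/dw$ and $\sigma=d\ln z/d\ln\kappa$. Then $\gamma_i=\sum_jv_B^j(\sigma\vartheta-j)C_j^i$. Since $m_\varphi^2=\Delta Z_\lambda/Z_\varphi$, at fixed magnetization we have

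$$
\sigma=1-\tfrac12(\gamma_\lambda-\gamma_\varphi).
$$

Writing $\gamma_i=\sum_j\mathcal G_j^iv_B^j$ and $\sigma_j=-\frac12(\mathcal G_j^\lambda-\mathcal G_j^\varphi)$, we find in turn

$$
\begin{aligned}
\mathcal G_1^i&=(\vartheta-1)C_1^i,\\
\mathcal G_2^i&=(\vartheta-2)C_2^i+\sigma_1\vartheta C_1^i,\\
\mathcal G_3^i&=(\vartheta-3)C_3^i+\sigma_1\vartheta C_2^i+\sigma_2\vartheta C_1^i .
\end{aligned}\tag{29}
$$

For derivatives at fixed $m_\varphi$, one sets $\sigma_j=0$. Inverting $v=v_BZ_\lambda$ gives the three-loop Wilson functions:

$$
\boxed{\ \gamma_i=\mathcal G_1^i\,v+\big(\mathcal G_2^i-C_1^\lambda\mathcal G_1^i\big)v^2+\Big\{\mathcal G_3^i-2C_1^\lambda\mathcal G_2^i+\big(\tfrac32(C_1^\lambda)^2-C_2^\lambda\big)\mathcal G_1^i\Big\}v^3+O(v^4).\ }\tag{30}
$$

This holds for every $N$ and all $0<z\le\infty$. By (27), the $v^2$ coefficients contain only rational functions of $w$ and the three logarithms in (16). The Appendix shows that the $v^3$ coefficients are finite linear combinations of $1$, logarithms, the dilogarithmic integrals (A4) and the single integrals (A6). The coefficients of these combinations are rational in $w$ and polynomial in $N$.

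The leading terms are

$$
\mathcal G_1^\varphi=\frac{4w^2(1-w)}{(1+w)^2},\qquad \mathcal G_1^\lambda=n+9w^3+2\mathcal G_1^\varphi,\qquad \mathcal G_1^{\varphi^2}=n+3w^3+\mathcal G_1^\varphi .\tag{31}
$$

In Refs. [6,7], $\gamma_\varphi$ has no one-loop term. The term found here comes from the bubble $-g\Delta[LT](p)$ in $\Gamma_t^{(2)}$. The slope of that bubble at $p^2=0$ is $g\Delta/3(M+m)^3$, which confirms (12) independently. The term vanishes at $w=0$ and $w=1$, so it cannot be detected from the exponents at either fixed point. It is positive everywhere in between.

## 4. 3D Three-loop Results

### 4.1. The Wilson–Fisher limit

At $z=\infty$ the functions must reduce to those of the massive theory at zero magnetization. Three constants occur:

$$
l=\ln\tfrac43,\qquad E_0=E(1;2,2)=\frac{\pi^2}{12}-\frac{l^2}2-\mathrm{Li}_2(\tfrac14)=0.51343391,\qquad K_0=0.0217376 .
$$

The last is the tetrahedron with unit masses [8]. With $N_2=N+2$ and $N_8=N+8$, Section 3 gives at $w=1$, through three loops,

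$$
\begin{aligned}
Z={}&1+\tfrac4{27}N_2v_B^2-\tfrac{16}3\big(E_0-\tfrac89l-\tfrac29\big)N_2N_8v_B^3,\\
c={}&1-N_2v_B+N_2(N_2+4)v_B^2+N_2\big\{N_2\big(4l-\tfrac{214}{27}-N_2\big)-8N_8E_0\big\}v_B^3,\\
b={}&1-N_8v_B+\big(n^2+\tfrac{64}3n+99\big)v_B^2-\big\{n^3+23n^2+\tfrac{473}3n+405-\tfrac2{27}N_2N_8\\
&-\tfrac43(51n^2+484n+1377)\,l+32(2n^2+25n+81)E_0+64(5n+27)K_0\big\}v_B^3 .
\end{aligned}\tag{32}
$$

Equation (30) becomes

$$
\begin{aligned}
\gamma_\lambda&=N_8v-\tfrac4{27}(41N+190)v^2+(1.3489N^2+54.940N+199.64)v^3,\\
\gamma_\varphi&=\tfrac8{27}N_2v^2+0.024684\,N_2N_8v^3,\\
\gamma_{\varphi^2}-\gamma_\varphi&=N_2\big\{v-2v^2+(1.6110N+9.1564)v^3\big\}.
\end{aligned}\tag{33}
$$

These agree with the known series [11], whose coupling is $N_8v$.

### 4.2. The coexistence curve

The individual graphs are singular as $m\to0$. To control this limit at every order we use one outside result, the low-field expansion of the Goldstone effective theory [14]. Section 3 does not depend on it.

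Let $N>1$ and $t<0$. Let $\Sigma(t)$ and $\rho_s(t)$ be the spontaneous magnetization and the stiffness, and put $m_0^2=\Sigma H/\rho_s$. The expansion states that

$$
\bar\varphi=\Sigma\Big(1+\frac{n\,m_0}{8\pi\rho_s}\Big)+e_2(t)\,m_0^2+O(m_0^3),\qquad Z=\frac{\rho_s}{\Sigma^2}+e_1(t)\,m_0+O(m_0^2).\tag{34}
$$

It may be differentiated in $t$ and $H$, and it holds order by order in the loop expansion of (1). The values of $e_1$ and $e_2$ will not be needed. In (34)–(36) and the steps between them, $O(\cdot)$ allows powers of logarithms.

With $\chi=\partial\bar\varphi/\partial H$, the Ward identities give

$$
\frac1b=\frac{\Delta\chi}{1-a\chi},\qquad \frac cb=-\frac{\Delta\,\partial_t\ln\bar\varphi|_H}{1-a\chi},\qquad \kappa^2=\frac H{\bar\varphi Z}.
$$

By (34), $a\chi=O(m_0)$, and the only singular term of $Z^2/b$ is $nu/16\pi\kappa=nv_B$. Hence each of

$$
\Phi_1=\frac{Z^2}b-nv_B,\qquad \Phi_2=Z,\qquad \Phi_3=\frac cb\tag{35}
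$$

equals a function of $t$ plus $O(\kappa)$. The same is true after $t$ is eliminated in favor of $\Delta$. By dimensional analysis, each $\Phi$ then has the form

$$
1+\sum_{j\ge1}\Big(\frac g{\sqrt\Delta}\Big)^j\phi_j\Big(\frac\kappa{\sqrt\Delta}\Big),\qquad \phi_j(0)\ \text{finite},\qquad y\,\phi_j'(y)=O(y).
$$

From (4) and (35) we have the exact relations

$$
\frac v{v_B}=\frac{1-nv}{\Phi_1},\qquad \frac\kappa{\sqrt\Delta}=z\sqrt{\frac{v\,\Phi_2}{v_B}},\qquad \frac g{\sqrt\Delta}=4v_B\frac\kappa{\sqrt\Delta}.
$$

Solve these recursively in powers of $v$. Every coefficient of $\kappa/\sqrt\Delta$, $g/\sqrt\Delta$ and $\Phi-1$ is $O(z)$, and $g\kappa/\Delta=4vz^2+O(z^3)$. The $j$-loop term therefore contributes $O(z^{j+1})$ to $\kappa\partial_\kappa\Phi$, and only $j=1$ survives at order $z^2$.

The one-loop terms of $\Phi_1,\Phi_2,\Phi_3$ are $g(2Z_1+9/4M)$, $gZ_1$ and $3g/2M$, with $M^2=\Delta+\kappa^2$. Since $Z_1=1/(3\sqrt\Delta)-\kappa/\Delta+\dots$,

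$$
\kappa\partial_\kappa(\Phi_1,\Phi_2,\Phi_3)=(-8,-4,0)\,vz^2+O(z^3).
$$

Now use $Z_\lambda^{-1}=nv_B+\Phi_1$ and $c/Z=Z_\lambda\Phi_2\Phi_3$. At fixed magnetization, to all orders in $v$,

$$
\begin{aligned}
\gamma_\lambda&=nv+8v(1-nv)z^2+O(z^3),\\
\gamma_\varphi&=4vz^2+O(z^3),\\
\gamma_{\varphi^2}&=\gamma_\lambda-\gamma_\varphi+O(z^3).
\end{aligned}\tag{36}
$$

Expanding (27)–(30) at small $w$ reproduces the $v$ and $v^2$ terms of (36), which checks the calculation at unequal masses.

Equation (36) holds coefficient by coefficient in $v$; we do not claim that the remainder is uniform in the loop order. The coefficients are polynomials in $N$, so it also holds at $N=1$. In particular, all three-loop coefficients are bounded over the entire crossover.

For $N>1$ the flow $dv/d\ln\kappa=v(\gamma_\lambda-1)$ has, at every order, the Goldstone fixed point

$$
\bar\lambda=\frac{48\pi}{N-1},\qquad(\gamma_\lambda,\gamma_\varphi,\gamma_{\varphi^2})=(1,0,1).
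$$

For $N=2,3,4$ the couplings are $150.8$, $75.4$ and $50.3$, to be compared with the numerical values $154.4$, $76.6$ and $50.6$ of Ref. [7]. The one-loop exactness of this fixed point goes back to Lawrie [3], in a different scheme. Equation (36) extends it to the EFR scheme and adds the first correction.

### 4.3. The equation of state

In Ref. [6] the temperature is recovered from a nested integral, with an amplitude fixed by subtracting divergent expressions. This can be avoided. In the scaling limit, Widom homogeneity gives

$$
t\,\partial_ta+\beta\bar\varphi\,\partial_{\bar\varphi}a=\gamma a,
$$

where $\beta$ and $\gamma$ are the usual exponents. Since $\partial_ta=c$ and $\bar\varphi\,\partial_{\bar\varphi}a=a/z^2$, it follows that $t=\kappa^2Z_{\varphi^2}(\gamma-\beta/z^2)$. Also $H=\kappa^2\bar\varphi/Z_\varphi$. Integrating (5) at fixed $\bar\varphi$ gives

$$
\frac t{\bar\varphi^{1/\beta}}\propto\Big(\gamma-\frac\beta{z^2}\Big)\exp\int^z\frac{2-\gamma_{\varphi^2}}\sigma\,\frac{dz'}{z'},\qquad \frac H{\bar\varphi^{\delta}}\propto\exp\int^z\frac{2-\gamma_\varphi}\sigma\,\frac{dz'}{z'} .\tag{37}
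$$

Here $v(z)$ is the solution of $\vartheta v=v(\gamma_\lambda-1)/\sigma$ that tends to the Wilson–Fisher value as $z\to\infty$. The two constants of proportionality are the usual nonuniversal normalizations.

The factor $1-nv$ in (36) matters here. Near the Goldstone point, $\varepsilon=nv-1$ obeys

$$
\vartheta\varepsilon=2\varepsilon+O\big(\varepsilon^2+|\varepsilon|z^2+z^3|\ln z|^q\big)
$$

for some $q$, in any truncation at two or more loops. There is no resonant $z^2$ source, so a solution that reaches this point has $\varepsilon=O(z^2)$, without a logarithm. Equation (37) then gives $H/\bar\varphi^\delta\sim z^4$ and $t/\bar\varphi^{1/\beta}=\text{const}+O(z^2)$, consistent with the $\sqrt H$ law.

## 5. Conclusions

We have obtained the three crossover Wilson functions of the three-dimensional $O(N)$ model to three loops, for all $N$ and all mass ratios. The lower orders are now elementary and include the one-loop part of $\gamma_\varphi$. At $z=\infty$ the result reproduces the known three-loop series. At small $z$ the Goldstone effective theory fixes every loop coefficient through order $z^2$.

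These are results about the perturbation series. We have not resummed them or integrated the flow numerically. Those steps, applied to (30) and (37), would give three-loop estimates of the universal equation of state.

## Appendix A. Feynman Integrals

Let $L_2$ and $T_2$ be the squared momentum-space propagators. In position space $L_2=e^{-M|x|}/2M$, and similarly for $T_2$. Partial fractions give

$$
\begin{aligned}
F&=\frac{T-L}\Delta,&\tilde F&=\frac{M^2L-m^2T}\Delta,\\
\dot L&=\frac{(M^2+3m^2)L_2-4m^2F}{3\Delta},\qquad&\dot T&=\frac{4M^2F-(3M^2+m^2)T_2}{3\Delta}.
\end{aligned}\tag{A1}
$$

The bubble of two simple lines with masses $m_1,m_2$ is $B_s=p^{-1}\arctan(p/s)$, where $s=m_1+m_2$. If the first line is squared, the bubble is $1/[2m_1(p^2+s^2)]$. These two formulas evaluate (17) and (18).

**Position-space integrals.** With the cutoff of Section 3.1,

$$
\int dR\,\frac{e^{-sR}}{R^{j+1}}=\frac{(-s)^j}{j!}\Big(\sum_{i=1}^j\frac1i-\ln\frac s\mu\Big),\qquad j\ge0 .\tag{A2}
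$$

We have omitted powers of $\mu$, which cancel in each graph apart from a field-independent constant. This evaluates (14) and (19). For (16) it is quicker to use the following consequence of (17):

$$
\int_xQ\,C=\frac23\Big\{\int_x(m_C^2F+2\tilde F)FC-\frac1{(M+m)^2}\Big\}.\tag{A3}
$$

**Integrals with one or two bubbles.** Equation (A2) with $j=0$ implies

$$
J(s;y,y')\equiv\int_p\frac{B_s}{(p^2+y^2)(p^2+y'^2)}=\frac1{y'^2-y^2}\ln\frac{s+y'}{s+y}.
$$

Define $E(y;s,s')=\int_pB_sB_{s'}/(p^2+y^2)$. Then $\partial_sE=-J(s';y,s)$. Moreover $E$ is homogeneous of degree $-1$ and finite at $y=0$. Euler's relation therefore gives

$$
E(y;s,s')=\frac1y\int_0^ydy'\,\big\{sJ(s';y',s)+s'J(s;y',s')\big\},\tag{A4}
$$

which is a sum of dilogarithms and products of logarithms (compare Ref. [8]). The integrands in (20) and (22) are at most quadratic in the $B_s$, with coefficients rational in $p^2$. Partial fractions reduce their integrals to $E$, $J$, mass derivatives of these, and elementary terms.

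**Tetrahedra.** The numerators in $K_a$ and $K_o$ are

$$
\begin{aligned}
2q_1\cdot q_2&=q_1^2+q_2^2-(q_1-q_2)^2,\\
2q_1\cdot(q_3-q_2)&=q_3^2-q_2^2+(q_1-q_2)^2-(q_1-q_3)^2 .
\end{aligned}
$$

Each square acts on one line, through $p^2F=\tilde F$, $p^2L=1-M^2L$ or $p^2T=1-m^2T$. Let the lines $C_i$ and $D_i$ in (23) be simple propagators with masses $\alpha_i$ and $\beta_i$. Canceling $C_1$ leaves $E(\beta_1;\alpha_2+\alpha_3,\beta_2+\beta_3)$, and the other cases follow by tetrahedral symmetry. With (A1), only the scalar integral $K$ and its mass derivatives remain.

For $\{i,j,k\}=\{1,2,3\}$, put $\mathcal M_{ii}=2\alpha_i^2$ and $\mathcal M_{ij}=\alpha_i^2+\alpha_j^2-\beta_k^2$. Integrating the total derivative $(\partial_{q_1}+\partial_{q_2}+\partial_{q_3})\cdot q_i$ of the integrand gives Rajantie's system [8]:

$$
\begin{aligned}
-\sum_j\mathcal M_{ij}\frac{\partial K}{\partial\alpha_j^2}&=K+R_i,\\
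R_i&=\sum_{j\ne i}\frac{J(\beta_j+\beta_k;\,\beta_i,\,\alpha_j+\alpha_k)-J(\alpha_i+\beta_j;\,\alpha_k,\,\beta_i+\alpha_j)}{2\alpha_j}.
\end{aligned}\tag{A5}
$$

Let $D=\det\mathcal M$, $\mathbf d=\mathrm{adj}(\mathcal M)\,(1,1,1)^{\mathsf T}$ and $\bar d=d_1+d_2+d_3$. Under the common shift $\alpha_i^2\to\alpha_i^2+s$, the vector $\mathbf d$ is unchanged and $D\to D+2s\bar d$. Contracting (A5) with $\mathbf d$ gives

$$
(D+2s\bar d)\frac{dK}{ds}+\bar d\,K=-\mathbf d\cdot\mathbf R(s).
$$

Its solution, evaluated at $s=0$, is

$$
K=\frac1D\int_0^{s_*}ds\,\frac{\mathbf d\cdot\mathbf R(s)}{\sqrt{1+2s\bar d/D}} .\tag{A6}
$$

Here $s_*$ is the positive zero of the radicand if there is one, and $\infty$ otherwise. The boundary term vanishes in the first case because $K$ is finite, and in the second because $K=O(s^{-3/2}\ln s)$. Points with $D=0$ follow by continuity.

Finally, $D$ does not vanish identically for any assignment of the masses $m$ and $M$, since it equals $4m^6$ at $M=m$. Equations (A4) and (A5), with tetrahedral symmetry, then show that combinations of $1$, logarithms, $E$ and $K$ with rational coefficients are closed under mass derivatives. The derivatives in (8), (25) and (29) therefore introduce no new functions, which establishes the form of the three-loop coefficients stated after (30).
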